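\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}

\title{Jumping fibres of Mori contractions of maximal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
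Consider a Mori fibre space of maximal length and relative dimension $d$.
We prove that a fibre with a component of dimension less than $2d$ is a
projective space over a smooth point of the base, and that near this fibre
the total space is defined by linear equations. The bound $2d$ is optimal
for every $d\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
By the theorem of Cho, Miyaoka and Shepherd-Barron \cite{CMS02}, \cite{Keb02},
projective space is the only Fano manifold of dimension $d$ whose rational
curves all have anticanonical degree at least $d+1$. To state the relative
version, let $\varphi\colon X\to Y$ be the contraction of a $K_X$-negative
extremal ray $R$ of a quasi-projective manifold. Its \emph{length} $l(R)$ is
the smallest value of $-K_X\cdot C$ on the rational curves $C$ contracted by
$\varphi$. If the general fibre has dimension $d>0$, then $l(R)\leq d+1$.
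H\"oring and Novelli studied the case of equality.

\begin{theorem}\cite[Thm.1.3]{HN13}\label{theoremHN}
Let $X$ be a quasi-projective manifold and $\varphi\colon X\to Y$ an elementary
contraction of fibre type onto a normal variety, with general fibre of
dimension $d$ and length $l(R)=d+1$. Then there is a commutative diagram
$$
\xymatrix{
X' \ar[d]_{\varphi'} \ar[r]^{\mu'} & X \ar[d]^{\varphi}\\
Y' \ar[r]^{\mu} & Y}
$$
in which $\mu$ and $\mu'$ are projective and birational, $X'$ and $Y'$ are
smooth, and $\varphi'$ is a $\PP^d$-bundle. If $\varphi$ is equidimensional,
it is itself a $\PP^d$-bundle.
\end{theorem}

This leaves open the structure of the \emph{jumping fibres}, those of
dimension greater than $d$. H\"oring and Novelli suggest that the theory of
varieties covered by large linear spaces should apply to them. They expect
$\varphi$ to be locally a scroll, meaning that $\sO_{\PP^d}(1)$ extends,
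locally over $Y$, to a relatively ample line bundle $L$. Following a
conjecture of Beltrametti and Sommese on scrolls \cite[Conj.14.1.10]{BS95},
they also conjecture that there are no jumping fibres if
$\dim X\geq 2\dim Y-1$.

The classical results assume that $L$ exists. For a scroll whose fibres have
dimension at most $d+1$, the base is smooth and $X$ is the projectivisation of
a coherent sheaf, by work of Andreatta, Ballico and Wi\'sniewski \cite{AW93},
\cite{BW96}. For very ample $L$ see \cite{Wis91}, and for bases of small
dimension see \cite{Tir10}. More recent work on long extremal rays treats
singular Fano varieties \cite{FJLR26} and divisorial contractions of
submaximal length \cite{Dew24}.

\subsection{Main results}
We extend the last assertion of Theorem \ref{theoremHN} from fibres of
dimension $d$ to all fibres of dimension less than $2d$. No polarisation is
assumed, and the dimension of $Y$ is arbitrary.

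\begin{theorem}\label{theoremmain}
In the situation of Theorem \ref{theoremHN}, let $y\in Y$ be a point such that
$\varphi^{-1}(y)$ has an irreducible component of dimension $e<2d$. Then $Y$ is
smooth at $y$, and the scheme-theoretic fibre $\varphi^{-1}(y)$ is isomorphic
to $\PP^e$.

Moreover there are an analytic neighbourhood $U$ of $y$ and holomorphic
functions $f_{ij}$ on $U$, vanishing at $y$, such that $\varphi^{-1}(U)$ is
isomorphic over $U$ to the smooth complete intersection
$$
\Bigl\{(u,[z])\in U\times\PP^e \ \Bigm|\ \sum_{j=0}^{e}f_{ij}(u)z_j=0
\ \text{ for } i=1,\dots,e-d\Bigr\}.
$$
In particular $\varphi$ is a scroll over $U$.
\end{theorem}

Every value $d\leq e<2d$ occurs. The range cannot be enlarged: for each
$d\geq2$ the Grassmannian $\mathrm{Gr}(2,d+2)$, of dimension $2d$, occurs as a
fibre, and for $d=3$ a fibre of dimension $2d$ can lie over a singular point
(Section \ref{sectionexamples}). The conjecture of \cite{HN13} follows by
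counting dimensions.

\begin{corollary}\label{corollarycodim}
In the situation of Theorem \ref{theoremHN} the following holds.
\begin{enumerate}
\item For $0<b<d$, the points of $Y$ whose fibre has dimension $d+b$ form a
set of codimension at least $d+2b$.
\item The contraction $\varphi$ is a $\PP^d$-bundle outside a closed subset of
$Y$ of codimension at least $d+2$. In particular it is a $\PP^d$-bundle if
$\dim X\geq2\dim Y-1$.
\end{enumerate}
\end{corollary}

The threshold $2d$ is the one in Sato's classification of embedded manifolds
swept out by linear spaces of dimension $d$ \cite{Sat97} (see also
\cite{NO11}). That classification is not available here, since we have neither
a linear embedding nor smoothness of the fibre. We use the normal bundle $N$ of
a component of the fibre instead. A comparison of discrepancies shows that the
limits of the general fibre of $\varphi$ fibre an open subset of $\PP(N)$. Two
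such limits that meet span a pencil of limits containing their intersection, so
this intersection is linear by bend-and-break. This produces a larger
projective space in the fibre. We compute its formal neighbourhood and then
show that it is the whole fibre.

\subsection{Further developments}
We do not classify the fibres all of whose components have dimension at least
$2d$, and we do not decide whether $\varphi$ is a scroll near them.
Proposition \ref{propositionnormal} holds for these fibres too. It relates
their classification to that of varieties with two projective bundle
structures.

\section{Notation and basic results}\label{sectionnotation}

The ground field is $\C$. A $\PP^d$-bundle is a smooth projective morphism with
fibres $\PP^d$. An immersion of manifolds is a morphism whose differential is
everywhere injective; the morphism itself need not be injective. We write
$\PP(N)$ for the bundle of lines in a vector bundle $N$, and $\sO(-1)$ for its
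tautological subbundle.

Until Section \ref{sectionexamples}, the contraction $\varphi$ is as in Theorem
\ref{theoremHN}. We set $n=\dim X$ and $m=\dim Y=n-d$, and we may assume
$m\geq1$. We fix $y\in Y$ and put $F=\varphi^{-1}(y)$. Since $X$ is smooth and
$-K_X$ is $\varphi$-ample, $F$ is rationally chain connected by a theorem of
Hacon and McKernan \cite{HM07}.

Let $T$ be a reduced projective scheme with a finite morphism to $F$, and let
$h$ be the pull-back of $-K_X/(d+1)$ to $T$. Then $h$ is ample and
$h\cdot C\geq1$ for every rational curve $C\subset T$. A \emph{linear space} in
$T$ is a morphism $g\colon\PP^k\to T$ such that $g^*h$ is the hyperplane class.
For $k=1$ we call it a \emph{line}. A linear space is a finite morphism, and a
line is birational onto its image. By bend-and-break \cite[II.5]{Kol96},
\begin{equation}\label{bendbreak}
\text{two distinct points of $T$ lie on only finitely many images of lines.}
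\end{equation}

We need the characterisation of projective space among normal varieties.

\begin{theorem}\cite[Thm.0.1]{CMS02}, \cite[Thm.2.1]{HN13}\label{theoremCMS}
Let $V$ be a normal projective variety with an ample $\Q$-Cartier divisor $H$.
Suppose that two general points of $V$ are joined by a rational curve whose
$H$-degree is minimal among all rational curves on $V$. Then $V$ is a
projective space and these curves are its lines.
\end{theorem}

The hypothesis holds if some rational curve of minimal degree lies in the
smooth locus of $V$ and $T_V$ is ample on it. The next lemma is standard.

\begin{lemma}\label{lemmacone}
Let $x\in T$. Let $M$ be the normalisation of an irreducible component of the
space of one-pointed stable maps of genus zero to $T$ sending the marked point
to $x$. Suppose that every member of $M$ has source $\PP^1$ and is birational
onto its image. Let $\pi\colon\Univ\to M$ be the universal $\PP^1$-bundle,
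$\sigma\subset\Univ$ the marked section, and $\ev\colon\Univ\to T$ the
evaluation. Then the conormal bundle $\psi$ of $\sigma\simeq M$ is ample, and
every curve contracted by $\ev$ lies in $\sigma$.
\end{lemma}

\begin{proof}
Let $\eta$ be the multiple of $\ev^*h$ that has degree one on the fibres of
$\pi$. It is trivial on $\sigma$, so $\eta\equiv\sigma+\pi^*\psi$. Hence
$\psi^j\cdot V=\eta^{j+1}\cdot\pi^{-1}(V)$ for every subvariety $V\subset M$ of
dimension $j$. If $V$ is a curve, then $\ev(\pi^{-1}(V))$ is a surface, so
$\psi\cdot V>0$. Thus $\eta$ is positive on every curve not contained in
$\sigma$. It follows that $\ev$ is generically finite on every $\pi^{-1}(V)$,
and $\psi$ is ample by the Nakai--Moishezon criterion.
\end{proof}

Finally we recall two facts about vector bundles.

\begin{lemma}\label{lemmafacts}
\begin{enumerate}
\item Let $P\subset\PP^e$ be a linear subspace of positive dimension and
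$\mathcal V$ a vector bundle on $\PP^e$. Every section of $\mathcal V$ on the
formal completion along $P$ extends uniquely to $\PP^e$.
\item A complex
$0\to\mathcal V_3\to\mathcal V_2\to\mathcal V_1\to\mathcal V_0\to0$ of vector
bundles on a manifold is exact if it is exact outside a closed subset of
codimension at least four.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the Lefschetz condition \cite[IV.1]{Har70}. For the
second, localise at a generic point of the support of the homology. By the
acyclicity lemma \cite[I.1.8]{PS73} the complex is then a free resolution, of
length at most three, of a non-zero module of finite length over a regular
local ring of dimension at least four. This contradicts the
Auslander--Buchsbaum formula.
\end{proof}

\section{Degenerations of $\PP^d$ in a jumping fibre}\label{sectiondegeneration}

Fix an irreducible component $F_1$ of $F$, with its reduced structure, and let
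$G$ be its normalisation. Write $\dim G=d+q$, so that $F_1$ has codimension
$r=m-q$ in $X$.

\begin{proposition}\label{propositionnormal}
There is a smooth dense open subset $G^\circ\subset G$ such that
$G^\circ\to X$ is an immersion, whose normal bundle $N$ has the following
property. There are an open subset $E\subset\PP(N)$ mapping onto $G^\circ$ and
a $\PP^d$-bundle $p\colon E\to D$ over a manifold of dimension $m-1$ such that,
for every fibre $P_t=p^{-1}(t)$, the projection $P_t\to G$ is a linear space
and $\sO(-1)|_{P_t}$ is trivial.
\end{proposition}

\begin{proof}
Take the diagram of Theorem \ref{theoremHN}. After blowing up $Y'$ and pulling
back $\varphi'$, we may assume that $\mu^{-1}(y)$ is a divisor. The morphism
$\mu'$ is an isomorphism over a dense open subset of $Y$. Hence the effective
divisor $K_{X'/X}$ is a pull-back from $Y'$, and $\mu'^*(-K_X)$ restricts to
$\sO(d+1)$ on every fibre of $\varphi'$.

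Let $v$ be the valuation given by the order of vanishing along $F_1$. Its
discrepancy is $a(v,X)=r-1$. Its centre on $X'$ lies in
$\bar E=\varphi'^{-1}(\bar D)$ for some component $\bar D$ of $\mu^{-1}(y)$.
The irreducible set $\mu'(\bar E)\subset F$ contains $F_1$, so it equals $F_1$.
Therefore, at every smooth point of $\bar E$,
\begin{equation}\label{ranks}
\operatorname{rk}d(\mu'|_{\bar E})\leq n-r,\qquad
\operatorname{rk}d\mu'\leq\operatorname{rk}d(\mu'|_{\bar E})+1\leq n-r+1.
\end{equation}
The multiplicity of the Jacobian of $\mu'$ at a point is at least the corank of
$d\mu'$ there. Thus $a(\bar E,X)\geq r-1$, and
$$
r-1=a(v,X')+v(K_{X'/X})\geq a(v,X')+a(\bar E,X)\geq a(v,X')+r-1 .
$$
As $X'$ is smooth, this forces $v$ to be the valuation of $\bar E$.

Let $D\subset\bar D$ be a smooth dense open subset such that
$E=\varphi'^{-1}(D)$ meets no component of $K_{X'/X}$ other than $\bar E$. The
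Jacobian has multiplicity $r-1$ at \emph{every} point $z\in E$, so all the
inequalities in \eqref{ranks} are equalities at $z$. By the constant rank
theorem, the germ $(E,z)$ maps submersively onto a smooth analytic branch $F_z$
of $F_1$. Consequently the lifted morphism $E\to G$ is a submersion onto a
smooth open subset $G^\circ$, which is immersed in $X$.

Since $\operatorname{rk}d\mu'=n-r+1$, the differential embeds $\sO_E(E)$ as a
subbundle in the pull-back of $N$. This defines a morphism
$\iota\colon E\to\PP(N)$ with $\iota^*\sO(-1)=\sO_E(E)$. It also shows that the
ideal of $F_z$ generates the ideal of $E$ near $z$, so that $\mu'$ lifts near
$z$ to the blow-up of $F_z$. The Jacobian of this blow-up vanishes to order
$r-1$ along its exceptional divisor, so the lift is a local isomorphism. Hence
$\iota$ is \'etale. It is birational because $v$ is the valuation of $\bar E$,
so it is an open embedding. Finally, $\sO_E(E)$ is a pull-back from $D$.
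\end{proof}

From now until the end of Section \ref{sectionneighbourhood} we assume that
$$q<d.$$
Let $(z,z')$ be a general point of $W=E\times_{G^\circ}E$. Let $P=P_t$ and
$P'=P_{t'}$ be the fibres of $p$ through $z$ and $z'$, and let $Z$ be the
connected component of $P\times_GP'$ containing $(z,z')$.

\begin{proposition}\label{propositionlinear}
There is an integer $0\leq b\leq q$ such that $Z\simeq\PP^{d-b}$ and the
projections $Z\to P$ and $Z\to P'$ are linear embeddings. The morphism $Z\to G$
is an immersion, and its normal bundle is an extension
\begin{equation}\label{normalZ}
0\to\sO_Z(1)^{\oplus2b}\to N_{Z/G}\to\sO_Z^{\oplus(q-b)}\to0 .
\end{equation}
\end{proposition}

\begin{proof}
The variety $W$ is open in $\PP(N)\times_{G^\circ}\PP(N)$, so it is smooth and
irreducible of dimension $2(n-1)-(d+q)$. The morphism
$\rho\colon W\to D\times D$ is proper, and its fibre over $(t,t')$ is
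$P\times_GP'$. By generic smoothness, $\rho(W)$ is smooth at $(t,t')$ and
$W\to\rho(W)$ is smooth over this point. Hence $Z$, with its scheme structure,
is a projective manifold, and
$$\dim Z\geq\dim W-2(m-1)=d-q\geq1.$$
It is finite over $P$ and over $P'$. We write $\dim Z=d-b$.

If $r=1$, then $Z=P=P'$ and the first assertion is clear. Suppose that
$r\geq2$. The fibres of $E\to G^\circ$ have positive dimension and $P\to G$ is
finite, so $t\neq t'$. Choose nowhere vanishing sections $v$ and $v'$ of
$\sO(-1)$ on $P$ and $P'$. They give sections of the pull-back of $N$ to $Z$.
These are everywhere linearly independent, because $P$ and $P'$ are disjoint in
$\PP(N)$. We obtain morphisms over $G$
\begin{equation}\label{pencil}
j_s=[v+sv']\colon Z\to\PP(N),\qquad s\in\PP^1,
\end{equation}
where $j_0$ and $j_\infty$ are the projections to $P$ and $P'$. The set $S$ of
all $s$ with $j_s(Z)\subset E$ is Zariski open and contains $0$ and $\infty$.
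Since $p\circ j_0$ is constant, the rigidity lemma shows that for every
$s\in S$ the image $j_s(Z)$ lies in a single fibre $P_{t(s)}$ of $p$.

Let $\zeta_1,\zeta_2\in Z$ have distinct images in $G$, and let
$\ell_s\subset P_{t(s)}$ be the line through $j_s(\zeta_1)$ and $j_s(\zeta_2)$.
The lines $\ell_s\to G$ pass through two fixed points. By \eqref{bendbreak}
they all have the same image $C$, and each of them is the normalisation
$\tilde C$ of $C$. The point of $\tilde C$ given by $j_s(\zeta_i)$ lies over a
fixed point of $C$, so it does not depend on $s\in S$. Thus there is an
isomorphism $\ell_0\simeq\ell_\infty$ over $G$ whose graph contains $\zeta_1$
and $\zeta_2$. This graph is a rational curve in $Z$ of degree one with respect
to the ample line bundle $j_0^*\sO_P(1)$. By Theorem \ref{theoremCMS} we have
$Z\simeq\PP^{d-b}$, and $j_0$ and $j_\infty$ are linear embeddings.

For any $r$, the bundle $T_Z$ is the kernel, on every fibre, of the difference
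map
$$T_P|_Z\oplus T_{P'}|_Z\to T_G|_Z.$$
So the image of this map is a subbundle, which is an extension of
$N_{Z/P}\oplus N_{Z/P'}=\sO_Z(1)^{\oplus2b}$ by $T_Z$. The difference map
$T_E\oplus T_E\to T_G$ on $W$ is surjective with kernel $T_W$. By the snake
lemma, the cokernel of the displayed map is therefore the cokernel of
$d\rho|_Z$. This is the trivial bundle whose fibre is the normal space of
$\rho(W)$ at $(t,t')$.
\end{proof}

Denote by $g\colon P\to G$ the projection, and set $x=g(z)$. Note that $x$ is a
general point of $G$.

\begin{proposition}\label{propositionspan}
There are a linear space $\nu\colon\Pi=\PP^{d+b}\to G$ and a linear embedding
$P\subset\Pi$ such that $\nu|_P=g$. The morphism $\nu$ is an immersion along
$P$, and $g^*T_G/T_\Pi|_P$ is trivial.
\end{proposition}

\begin{proof}
By \eqref{normalZ}, on a line $\ell\subset Z$ we have
\begin{equation}\label{splitting}
T_G|_\ell\simeq\sO(2)\oplus\sO(1)^{\oplus(d+b-1)}\oplus\sO^{\oplus(q-b)}.
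\end{equation}
If $b=q$ this bundle is ample. Then $G\simeq\PP^{d+b}$ with hyperplane class
$h$ by Theorem \ref{theoremCMS}, and we take $\Pi=G$. So suppose that $b<q$.
Since $q<d$, we then have $\dim Z\geq2$.

The bundle $g^*T_G$ is a quotient of $T_E|_P$, which is an extension of a
trivial bundle by $T_P$. So all lines of $P$ are free curves in $G^\circ$.
Those through $z$ are therefore smooth points of the space of pointed stable
maps to $(G,x)$. They lie on a single component, of dimension $d+b-1$. Let $M$
be its normalisation. Every member of $M$ is a line, so Lemma \ref{lemmacone}
applies.

Choose a plane $\Lambda\subset Z\subset P$ through $z$. The lines of $\Lambda$
through $z$ give a morphism $\gamma\colon\PP^1\to M$ into the smooth locus,
with $\gamma^*\psi=\sO(1)$. The tangent space to $M$ at such a line $\ell$ is
$H^0(\ell,N_{\ell/G}(-z))$, and $N_{\ell/G}$ is an extension of
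$N_{\Lambda/G}|_\ell$ by $N_{\ell/\Lambda}$. As $\ell$ varies,
$N_{\ell/\Lambda}$ contributes $T_{\PP^1}$ to $\gamma^*T_M$. By
\eqref{normalZ} the bundle $N_{\Lambda/G}$ is filtered by $d+b-2$ copies of
$\sO_\Lambda(1)$, each contributing $\sO_{\PP^1}(1)$, and by trivial bundles,
which contribute nothing. Hence $\gamma^*T_M$ is ample. Theorem
\ref{theoremCMS} gives
$$(M,\psi)\simeq(\PP^{d+b-1},\sO(1)).$$

The $\PP^1$-bundle $\Univ$ has a section $\sigma$ with normal bundle
$\sO(-1)$, and $H^1(M,\sO(1))=0$. Therefore $\Univ$ is the blow-up of a point
in $\Pi=\PP^{d+b}$, with exceptional divisor $\sigma$. The evaluation descends
to a linear space $\nu\colon\Pi\to G$. The natural morphism from the blow-up of
$P$ at $z$ to $\Univ$ descends to a morphism $P\to\Pi$ over $G$. This morphism
preserves the hyperplane class, so it is a linear embedding.

Let $\ell\subset Z$ be a line through $z$, and let $\zeta\neq z$ be a point of
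$\ell$. By \eqref{splitting}, evaluation of $H^0(\ell,T_G|_\ell(-z))$ at
$\zeta$ has rank $d+b$. So $d\nu$ is injective at $\zeta$, and
$T_\Pi|_P\to g^*T_G$ is an injection of sheaves. Both bundles have first Chern
class $d+b+1$. The cokernel is a quotient of the trivial bundle $T_E|_P/T_P$.
Modulo torsion it is thus globally generated with non-positive first Chern
class, hence trivial. The kernel of the resulting surjection
$g^*T_G\to\sO_P^{\oplus(q-b)}$ is a vector bundle containing $T_\Pi|_P$, with
the same rank and determinant. So it equals $T_\Pi|_P$.
\end{proof}

\section{The neighbourhood of the linear space}\label{sectionneighbourhood}

From now on $\nu$ denotes the composite $\Pi\to G\to X$, and $\sG$ denotes the
kernel of $\nu^*\Omega_X\to\Omega_\Pi$. The sheaf $\sG$ is reflexive. Near $P$
the morphism $\nu$ is an immersion with conormal bundle $\sG$.

\begin{proposition}\label{propositionconormal}
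The morphism $\nu\colon\Pi\to X$ is an immersion, and there is an exact
sequence of vector bundles
\begin{equation}\label{steiner}
0\to\sO_\Pi(-1)^{\oplus b}\xrightarrow{\ \lambda\ }\sO_\Pi^{\oplus m}
\to\sG\to0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. The restriction to $P$.}
By Proposition \ref{propositionspan} the normal bundle of $P$ in $G$ is
$Q\simeq\sO_P(1)^{\oplus b}\oplus\sO_P^{\oplus(q-b)}$. Put
$K=T_{E/G^\circ}|_P$. Since $P$ has trivial normal bundle in $E$ and
$\sO(-1)|_P$ is trivial, there are exact sequences
$$
0\to Q^*\to\sO_P^{\oplus(m-1)}\to K^*\to0,\qquad
0\to K^*\to g^*N^*\to\sO_P\to0 .
$$
The first gives $H^1(P,K^*)=0$. By Proposition \ref{propositionspan} the
quotient $\sG|_P/g^*N^*$ is trivial. Hence
$\sG|_P\simeq K^*\oplus\sO_P^{\oplus(q-b+1)}$. Cancelling the trivial summand
of $Q^*$, we obtain
\begin{equation}\label{steinerP}
0\to\sO_P(-1)^{\oplus b}\to\sO_P^{\oplus m}\to\sG|_P\to0 .
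\end{equation}
If $b=0$ we are done. Suppose that $b\geq1$, so that $d\geq2$.

\emph{Step 2. Every section $\omega$ of $\sG|_P$ extends to a section of $\sG$.}
If $d\geq3$, then $H^1(P,\sG|_P(j))=0$ for all $j$ by \eqref{steinerP}. So
$\omega$ extends to the formal completion of $\Pi$ along $P$, and we apply
Lemma \ref{lemmafacts}(1) to $\nu^*\Omega_X$ and $\Omega_\Pi$.

If $d=2$, then $b=q=1$. Thus $\Pi=G\simeq\PP^3$, the fibres of $p$ are embedded
in $\Pi$ as planes, $\Pi\setminus G^\circ$ is finite, and $\sG=N^*$ on
$G^\circ$. Let $\hat E\subset N$ be the open set of non-zero vectors whose
class lies in $E$. A vector $w\in\hat E$ determines a plane $P_w$ and a section
$v_w$ of $\sO(-1)|_{P_w}\subset N|_{P_w}$ passing through $w$. The function
$\omega(v_w)$ is constant on the non-empty linear space $P\cap P_w$. Call its
value $\tilde\omega(w)$. The graph of $\tilde\omega$ is proper and bijective
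over the manifold $\hat E$, so $\tilde\omega$ is a regular function. It is
homogeneous of degree one and agrees with $\omega$ over $P$.

Take general vectors $w,w'$ in a general fibre of $N$. By the discussion
following \eqref{pencil}, for general $s$ the plane $P_{w+sw'}$ contains the
line $P_w\cap P_{w'}$, and $v_{w+sw'}=v_w+sv_{w'}$ on this line. Evaluating
$\omega$ at a point where the line meets $P$ gives
$$\tilde\omega(w+sw')=\tilde\omega(w)+s\,\tilde\omega(w').$$
So $\tilde\omega$ is a rational section of $N^*$. It has no poles on
$G^\circ$, since $\hat E$ meets every fibre of $N$. As $\sG$ is reflexive, it
extends to $\Pi$.

\emph{Step 3. Exactness.}
By Step 2, the second map of \eqref{steinerP} extends to
$\sO_\Pi^{\oplus m}\to\sG$. Near $P$ this map is surjective, and its kernel
restricts to $\sO_P(-1)^{\oplus b}$. Since $H^1(P,\sO_P(j))=0$ for all $j$, the
kernel is isomorphic to $\sO(-1)^{\oplus b}$ on the formal completion along
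$P$. Lemma \ref{lemmafacts}(1) now gives a complex
$$
0\to\sO_\Pi(-1)^{\oplus b}\xrightarrow{\ \lambda\ }\sO_\Pi^{\oplus m}
\to\nu^*\Omega_X\to\Omega_\Pi\to0
$$
which is exact near $P$. We must show that it is exact everywhere. A closed
subset of $\Pi$ disjoint from $P$ has codimension at least $d+1$. For $d\geq3$
we conclude by Lemma \ref{lemmafacts}(2).

Let $d=2$. Then $\lambda$ consists of $m$ linear forms on $\PP^3$ without
common zero on $P$. Suppose that they have a common zero $o\notin P$. At a
point $a$ near $P$ we can identify $N_a$ with
$\{w\in\C^m\mid\lambda(a)\cdot w=0\}$. Let $w\in N_x$ be a vector whose class
is close to $z\in E$. Then $P_w$ is close to $P$, and $v_w$ is the constant
section $w$ of $\sO^{\oplus m}$. The linear form $\lambda\cdot w$ vanishes on
$P_w$ and at $o\notin P_w$, so it is zero. Thus the linear map
$w\mapsto\lambda\cdot w$ vanishes on the hyperplane $N_x\subset\C^m$. This is
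impossible, since its rank is at least three.

Hence the cokernel of $\lambda$ is locally free. It agrees with the reflexive
sheaf $\sG$ outside a finite set, so it equals $\sG$. The cokernel of
$T_\Pi\to\nu^*T_X$ is locally free outside a finite subset of a threefold and
has projective dimension at most one, so it is reflexive. It is therefore the
vector bundle $\sG^*$, and $\nu$ is an immersion.
\end{proof}

Let $\fX$ be the formal neighbourhood of the immersion $\nu$. This is the
formal scheme with underlying space $\Pi$ obtained by completing $X$ along the
local branches of $\nu$. The natural morphism $\fX\to X$ induces isomorphisms
of complete local rings. It has the following lifting property: given a
morphism from a formal scheme to $X$, a lift to $\Pi$ of its restriction to a
subscheme of definition extends uniquely to a lift to $\fX$. The ideal $\sI$ of
$\Pi$ in $\fX$ satisfies $\sI^j/\sI^{j+1}=\Sym^j\sG$. We compute $\fX$ by the
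usual method, which goes back to Mori \cite{Mor82} (cf.\ \cite{AW97}).

\begin{proposition}\label{propositionformal}
The ring $A=H^0(\fX,\sO_\fX)$ is a power series ring $\C[[u_1,\dots,u_m]]$, and
the $u_i$ generate $\sI$. Moreover $\fX$ is isomorphic to the subscheme of
$\PP^{d+b}\times\operatorname{Spf}A$ defined by $b$ equations
$f_i=\sum_jf_{ij}z_j$ with $f_{ij}\in(u_1,\dots,u_m)$, whose differentials are
independent along $\Pi$.
\end{proposition}

\begin{proof}
By \eqref{steiner}, the bundle $\Sym^j\sG$ has a Koszul resolution. It starts
with $\Sym^j\C^m\otimes\sO_\Pi$, and its other terms are sums of copies of
$\sO_\Pi(-i)$ with $1\leq i\leq b<\dim\Pi$. Consequently $\Sym^j\sG$ and
$(\Sym^j\sG)(1)$ have no higher cohomology,
$H^0(\Pi,\Sym^j\sG)=\Sym^j\C^m$, and
\begin{equation}\label{surjective}
\Sym^j\C^m\otimes H^0(\Pi,\sO(1))\to H^0(\Pi,(\Sym^j\sG)(1))
\end{equation}
is surjective. The assertions on $A$ follow. It also follows that $\sO_\Pi(1)$
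extends uniquely to a line bundle $L$ on $\fX$, and that the homogeneous
coordinates $z_j$ lift to sections of $L$. Since the $u_i$ generate $\sI$, we
get a closed embedding $\fX\subset\PP^{d+b}\times\operatorname{Spf}A$.

The map $\lambda$ gives $b$ bilinear forms in $u$ and $z$ whose restrictions to
$\fX$ lie in $H^0(\fX,\sI^2L)$. By \eqref{surjective} they can be corrected,
order by order in $u$, to forms $f_i$ that are linear in $z$ and vanish on
$\fX$. Their differentials are independent along $\Pi$ because $\lambda$ is
injective on fibres. So they define a smooth formal subscheme of dimension $n$
containing $\fX$, which must equal $\fX$.
\end{proof}

It remains to compare $\Pi$ with $F$. The argument is modelled on the use of
minimal horizontal curves in \cite{KMM92} and \cite{BCDD03}.

\begin{definition}
Let $a\in\Pi$. A morphism $f\colon\PP^1\to F$ with $f(0)=\nu(a)$ \emph{leaves
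$\Pi$ at $a$} if its germ at $0$ is not contained in the branch of $\nu$ at
$a$. Equivalently, one of the functions
$u_i\in\hat\sO_{\fX,a}=\hat\sO_{X,\nu(a)}$ has non-zero pull-back under $f$.
\end{definition}

\begin{proposition}\label{propositionleave}
No rational curve in $F$ leaves $\Pi$.
\end{proposition}

\begin{proof}
Pull-back of functions gives a local homomorphism $\sO_{Y,y}\to A$. Set
$\delta=\dim A/\fm_yA$. By Proposition \ref{propositionformal}, for every
$a\in\Pi$ the ring $\hat\sO_{F,\nu(a)}$ is the quotient by $b$ elements of a
power series ring in $d+b$ variables over $A/\fm_yA$. So $F$ has dimension at
least $\delta+d$ at $\nu(a)$. For $a=z$ the point $\nu(a)$ is a general point
of $F_1$. Hence
$$\delta\leq q<d.$$
We suppose that some rational curve leaves $\Pi$, and show that $\delta\geq d$.

Choose $a$ and a curve $f$ leaving $\Pi$ at $a$ such that $\deg f^*(-K_X)$ is
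minimal among all such pairs. By minimality, every curve of this degree that
leaves $\Pi$ is birational onto its image. The scheme
$\Hom(\PP^1,X;0\mapsto\nu(a))$ has dimension at least
$\deg f^*(-K_X)\geq d+1$ at $f$ \cite[II.1.7]{Kol96}, and the deformations of
$f$ in it have image in $F$. So $f$ lies on a component of dimension at least
$d-1$ of the space of pointed stable maps to $(F_{\mathrm{red}},\nu(a))$. Let
$M$ be its normalisation. Leaving $\Pi$ at $a$ is an open condition on the
members of $M$ with source $\PP^1$.

\emph{Step 1. Every member of $M$ has source $\PP^1$ and leaves $\Pi$ at $a$.}
Let $B_0\to F$ be a member of $M$. It is the special fibre of a family over
$\C[[s]]$ whose generic member leaves $\Pi$ at $a$. We try to lift $B_0\to X$
to $\Pi$, sending the marked point to $a$ and proceeding along the tree $B_0$
one component at a time. Suppose that a point of a component has been lifted,
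and that the component does not leave $\Pi$ there. Then the lift extends to the
whole component, since $\nu$ is finite and unramified and $\PP^1$ is simply
connected. So either some component leaves $\Pi$, or all of $B_0$ lifts.

In the second case the formal completion of the family along $B_0$ lifts to
$\fX$. The $u_i$ pull back to global functions on it, that is, to elements of
$\C[[s]]$. These vanish on the marked section, so they are zero. This
contradicts the choice of the family. Hence some component leaves $\Pi$. By
minimality it carries the whole degree, and by stability it is the only
component. This proves the claim.

\emph{Step 2. The dimension estimate.}
By Step 1, Lemma \ref{lemmacone} applies to $M$. Let $\Univ\to V\to X$ be the
Stein factorisation of the evaluation. The first morphism contracts $\sigma$ to
a point $o$ and is an isomorphism elsewhere, and $\dim V\geq d$. We claim that
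$(o,a)$ is an isolated point of $V\times_X\Pi$.

If not, let $B$ be the normalisation of an irreducible curve in
$V\times_X\Pi$ through $(o,a)$, and let $\beta\in B$ be a point over $(o,a)$.
The non-constant morphism $B\to V$ lifts to $\Univ$. The ruled surface
$\Univ\times_MB$ thus has a section $\gamma$, different from the marked section
$\sigma_B$, which meets $\sigma_B$ over $\beta$. We have
$(\gamma-\sigma_B)^2=0$ and $\sigma_B^2\leq0$, so
$$\gamma^2=2\,\gamma\cdot\sigma_B-\sigma_B^2>0 .$$
Hence all functions on the formal completion of the surface along $\gamma$ are
constant. On the other hand $\gamma\to X$ factors through $B\to\Pi$, so this
completion lifts to $\fX$. The $u_i$ vanish on $\gamma$, hence on the whole
completion. So the curve over $\beta$ does not leave $\Pi$ at $a$, contrary to
Step 1. This proves the claim.

The claim says that $\hat\sO_{V,o}/(u_1,\dots,u_m)$ has finite length. As $V$
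maps into $F$, the ring $\hat\sO_{V,o}$ is therefore finite over $A/\fm_yA$.
Thus $\delta\geq\dim V\geq d$, a contradiction.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{theoremmain}]
Apply the preceding sections to a component $F_1$ of dimension $e=d+q<2d$. If
$\nu(\Pi)$ were a proper subset of $F$, rational chain connectedness would give
a rational curve in $F$ that meets $\nu(\Pi)$ and is not contained in it. This
contradicts Proposition \ref{propositionleave}, so $\nu(\Pi)=F_{\mathrm{red}}$
and $e=d+b$.

If $\nu(a)=\nu(a')$, then no line of $\Pi$ through $a'$ leaves $\Pi$ at $a$. So
the branches of $\nu$ at $a$ and $a'$ coincide. Thus $F_{\mathrm{red}}$ is
smooth and $\Pi\to F_{\mathrm{red}}$ is finite \'etale. Its degree divides
$\chi(\sO_\Pi)=1$, so it is an isomorphism.

Therefore $\fX$ is the completion of $X$ along $F$. The theorem on formal
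functions gives $\hat\sO_{Y,y}=A$. By Proposition \ref{propositionformal} the
variety $Y$ is smooth at $y$ and $\fm_y$ generates $\sI$. So $F\simeq\PP^e$ as
a scheme.

Since $R^i\varphi_*\sO_X=0$ for $i>0$, the exponential sequence shows that
$\sO_F(1)$ extends to a holomorphic line bundle $L$ on $\varphi^{-1}(U)$, for a
small neighbourhood $U$ of $y$. By the analytic theorem on formal functions,
after shrinking $U$ the sections $z_j$ in the proof of Proposition
\ref{propositionformal} can be chosen holomorphic. They define an embedding
$\varphi^{-1}(U)\subset U\times\PP^e$. The formal relations $f_i$ lie in the
completion of the kernel of $\sO_{U,y}^{\oplus(e+1)}\to(\varphi_*L)_y$, so they
agree modulo $\fm_y^2$ with holomorphic relations. Near $\{y\}\times\PP^e$
these define a manifold of dimension $n$ containing $\varphi^{-1}(U)$. After
shrinking $U$ once more, the two are equal.
\end{proof}

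\begin{proof}[Proof of Corollary \ref{corollarycodim}]
(1) Let $\varphi^{-1}(y)$ have dimension $e=d+b$. Near $y$, the set in question
is the common zero set of the functions $f_{ij}$ of Theorem \ref{theoremmain}.
Their differentials define a linear map $\C^b\otimes\C^{e+1}\to T_y^*Y$. By
smoothness of $X$, its kernel contains no non-zero decomposable tensor. The
cone of decomposable tensors has dimension $b+e$, so the map has rank at least
$b+e=d+2b$.

(2) A prime divisor of $X$ that does not dominate $Y$ has degree zero on $R$.
By the contraction theorem it is the pull-back of a divisor on $Y$. Now let
$Y_1$ be a component, of codimension $c$, of the locus where the fibres have
dimension at least $2d$. Then $\dim\varphi^{-1}(Y_1)\geq m-c+2d$. Since
$\varphi^{-1}(Y_1)\neq X$, this gives $c\geq2$. So $\varphi^{-1}(Y_1)$ contains
no divisor, and $m-c+2d\leq n-2$, that is, $c\geq d+2$. Together with (1), this
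shows that $\varphi$ is equidimensional outside a closed set of codimension at
least $d+2$. There it is a $\PP^d$-bundle. Finally, $n\geq2m-1$ is equivalent
to $m\leq d+1$.
\end{proof}

\section{Examples}\label{sectionexamples}

In each example $X$ is the total space of a subbundle of a trivial bundle on a
homogeneous variety $F$ with $\operatorname{Pic}F=\Z\cdot\sO_F(1)$, and
$\varphi$ is the projection onto its image in the fibre of the trivial bundle.
The fibre over the origin is $F$. In each case $-K_X$ is the pull-back of
$\sO_F(d+1)$, so $\varphi$ is an elementary contraction of length $d+1$.

\begin{example}
Let $b\geq1$ and $m\geq d+2b$. On $F=\PP^{d+b}$ a general map
$\sO^{\oplus m}\to\sO(1)^{\oplus b}$ is surjective. Let $X$ be the total space
of its kernel. Then $\varphi\colon X\to\C^m$ has general fibre $\PP^d$ and
central fibre $\PP^{d+b}$. Thus all dimensions allowed by Theorem
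\ref{theoremmain} occur. Taking $m=d+2b$ shows that the bounds in Corollary
\ref{corollarycodim} are attained.
\end{example}

\begin{example}
Let $F=\mathrm{Gr}(2,d+2)$ and
$X=\{(\Lambda,w)\in F\times\C^{d+2}\mid w\in\Lambda\}$. The fibre of
$\varphi\colon X\to\C^{d+2}$ over $w\neq0$ is $\PP^d$. The central fibre has
dimension $2d$, and for $d\geq2$ it is not a projective space.
\end{example}

\begin{example}
Let $Y\subset\C^8$ be the cone over a smooth quadric, and let $F$ be one of the
two families of four-dimensional linear subspaces of $Y$. By triality, $F$ is a
smooth quadric of dimension six. Its tautological bundle
$X=\{(\Lambda,w)\mid w\in\Lambda\}$ has determinant $\sO_F(-2)$, and the fibre
of $\varphi\colon X\to Y$ over $w\neq0$ is $\PP^3$. Here $d=3$, and a fibre of
dimension $2d$ lies over a singular point of $Y$.
\end{example}

\end{document}
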